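\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\bfe}{{\mathbf e}}
\newcommand{\wphi}{\widehat\phi}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[$p$-Adic scaling functions and non-Haar MRAs]
{$p$-Adic scaling functions and non-Haar multiresolution analyses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All functions generating an orthogonal multiresolution analysis (MRA) in
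$L^2(\bQ_p)$ are described in terms of their masks, with no assumption on
support or regularity. For $p=2$ the Haar MRA is the only one. For every odd
$p$ a continuum of other MRAs is constructed. For every $p$, the Haar MRA is
the only one that has an integrable scaling function, and the only one that has
a wavelet basis. The conjecture of Khrennikov, Shelkovich and Skopina on
compactly supported refinable functions is proved for all odd $p$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

On the real line, the multiresolution analysis (MRA) of Y.~Meyer and S.~Mallat
is an abundant source of orthogonal wavelet bases. The same is true on Vilenkin
groups (see, e.g., \cite{L}). For the field $\bQ_p$ the story has been
different. The first $p$-adic wavelet basis, an analog of the Haar basis, is due
to S.~V.~Kozyrev~\cite{Koz}. V.~M.~Shelkovich and M.~Skopina~\cite{SS} defined
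$p$-adic MRAs and obtained this basis from the {\em Haar MRA}, which is
generated by the characteristic function of the unit disc. In~\cite{KSS},
A.~Yu.~Khrennikov, V.~M.~Shelkovich and M.~Skopina found all polynomial masks
that give a scaling function with Fourier transform supported in the unit disc.
They conjectured that {\em every compactly supported refinable function with
orthogonal shifts has its Fourier transform supported in this disc}.

Later work pointed towards uniqueness. S.~Albeverio, S.~Evdokimov and
M.~Skopina~\cite{AES} proved that an orthogonal scaling function which is a test
function generates the Haar MRA. This confirms the conjecture for test functions
that generate an MRA, a stronger requirement than refinability. S.~Evdokimov and
M.~Skopina~\cite{ES} showed that every orthogonal wavelet basis consisting of
band-limited functions is a modification of a Haar basis. Wavelets without such
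support restrictions are the subject of~\cite{E}; we did not have access to that
text and do not rely on it. Non-orthogonal MRAs and wavelet frames exist in
abundance~\cite{AES}, \cite{LV}.

The uniqueness theorems of \cite{AES}, \cite{ES} assume that the generators are
band-limited, which the definition of an MRA does not require. In this paper we
decide {\em whether the Haar MRA is the only orthogonal MRA in $L^2(\bQ_p)$}.
The answer depends on $p$. We describe all scaling functions in $L^2(\bQ_p)$
(Theorem~\ref{t-main}) and deduce that {\em for $p=2$ the Haar MRA is unique}
(Theorem~\ref{t-two}), whereas {\em for every odd $p$ there is a continuum of
non-Haar MRAs} (Theorem~\ref{t-odd}). A scaling function of a non-Haar MRA is
never integrable, and its Fourier transform is nonzero on a set of infinite
measure (Theorem~\ref{t-haar}). Such an MRA has no wavelet functions, so for all
$p$ {\em every MRA-based orthonormal wavelet basis comes from the Haar MRA}
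(Theorem~\ref{t-wav}). We also prove the conjecture of~\cite{KSS}, as stated
there, for all odd $p$ (Theorem~\ref{t-conj}). For $p=2$ we prove it only under
an additional hypothesis.

The main tool is the {\em real} order on the ring $\bZ[1/p]$. The $p$-adic shifts
are the elements of this ring lying in the real interval $[0,1)$. Hence masks
behave like entire functions of exponential type, and Jensen's formula can
replace the count of zeros of polynomials made in~\cite{AES}. A similar passage
between two embeddings of a lattice underlies sampling on
quasicrystals~\cite{MM}.

Our notation mostly follows~\cite{VVZ}. Let
$B_\gamma(a)=\{x\in\bQ_p:|x-a|_p\le p^\gamma\}$, $\bZ_p=B_0(0)$, and let
$\Omega$ be the characteristic function of $\bZ_p$. The Haar measure, denoted by
$dx$ or $\mes$, is normalized by $\mes\bZ_p=1$. Relations between measurable
functions or sets are understood up to null sets. A test function is a locally
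constant function with compact support. The Fourier transform is
$\widehat f(\xi)=\int\chi_p(\xi x)f(x)\,dx$, where $\chi_p(x)=e^{2\pi i\{x\}_p}$
and $\{x\}_p$ is the fractional part of $x$. We regard $\Lambda=\bZ[1/p]$ as a
subring of both $\bQ_p$ and $\bR$. Inequalities between its elements, and the
symbol $|t|$ without a subscript, refer to $\bR$. Put
$$
I_p=\Lambda\cap[0,1),\qquad e_t(\xi)=\chi_p(t\xi),\quad t\in\Lambda,\ \xi\in\bQ_p.
$$
Note that $e_t(r)=e^{2\pi itr}$ for $t,r\in\Lambda$.

\section{Multiresolution analysis}
\label{s2}

\begin{definition}[\cite{SS}]
\label{d-mra}
Closed subspaces $V_j\subset L^2(\bQ_p)$, $j\in\bZ$, form an {\em MRA} if

(a) $V_j\subset V_{j+1}$ for every $j$;

(b) their union is dense in $L^2(\bQ_p)$;

(c) their intersection is $\{0\}$;

(d) $f\in V_j$ if and only if $f(p^{-1}\cdot)\in V_{j+1}$;

(e) $V_0$ has an orthonormal basis of the form $\{\phi(\cdot-a):a\in I_p\}$.

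\noindent Such a function $\phi$ is called a {\em scaling function}.
\end{definition}

The Haar MRA corresponds to $\phi=\Omega$. Its space $V_0$ consists of all $f$
such that $\widehat f$ vanishes outside $\bZ_p$.

We say that $\phi\in L^2(\bQ_p)$ {\em has orthonormal shifts} if
$\{\phi(\cdot-a):a\in I_p\}$ is an orthonormal system. For such a function we
always write
$$
V_j=\overline{\operatorname{span}}\{\phi(p^{-j}\cdot-a):a\in I_p\},\qquad
\Phi=|\wphi|^2,\qquad E=\{\xi:\wphi(\xi)\ne0\}.
$$
Since $I_p-I_p=\Lambda\cap(-1,1)$, orthonormality means that
\begin{equation}
\label{orth}
\int_{\bQ_p}\Phi\,e_s\,d\xi=\delta_{s0},\qquad s\in\Lambda,\ |s|<1.
\end{equation}

For a bounded interval $J\subset\bR$, let $\cB(J)$ be the Hilbert space of series
$$
g=\sum_{t\in\Lambda\cap J}c_te_t,\qquad \|g\|_*^2=\sum_t|c_t|^2<\infty,
$$
with inner product $(\cdot,\cdot)_*$. We set $c_t=0$ for $t\notin J$. If $J$ is a
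half-open interval of length $p^j$, then $\Lambda\cap J$ is a complete set of
representatives of $\bQ_p/p^j\bZ_p$. So the functions $p^{-j/2}e_t$,
$t\in\Lambda\cap J$, form an orthonormal basis of $L^2(D)$ for every disc $D$ of
radius $p^j$, and
\begin{equation}
\label{loc}
\int_D|g|^2\,d\xi=p^j\|g\|_*^2,\qquad g\in\cB(J).
\end{equation}
It follows that for every bounded $J$ the series in $\cB(J)$ converge in
$L^2_{\rm loc}(\bQ_p)$, and that the sum determines the coefficients.

The Fourier transform of $p^{j/2}\phi(p^{-j}\cdot-a)$ is
$p^{-j/2}e_{p^ja}\,\wphi(p^j\cdot)$. Therefore, if $\phi$ has orthonormal shifts,
then
\begin{equation}
\label{Vj}
\widehat V_j=\big\{g\,\wphi(p^j\cdot):g\in\cB([0,p^j))\big\},\qquad
\int_{\bQ_p}|g(\xi)|^2\Phi(p^j\xi)\,d\xi=p^j\|g\|_*^2 .
\end{equation}
The function $\phi$ is called {\em refinable} if $\phi\in V_1$, that is, if
\begin{equation}
\label{ref}
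\wphi(\xi)=m(\xi)\wphi(p\xi)
\end{equation}
for some $m\in\cB([0,p))$, which is called the {\em mask}. Axiom (a) says more,
namely that all the functions $\phi(\cdot-a)$, $a\in I_p$, belong to $V_1$.

\begin{proposition}
\label{p-basic}
Let $\phi$ have orthonormal shifts. Then $\Phi\le1$, and axioms {\rm(c)},
{\rm(d)}, {\rm(e)} hold. If axiom {\rm(a)} holds, then axiom {\rm(b)} is
equivalent to the convergence $\Phi(p^j\cdot)\to1$ in $L^1_{\rm loc}(\bQ_p)$ as
$j\to+\infty$.
\end{proposition}

\begin{proof}
Let $A$ be a measurable subset of a disc $D$ of radius $1$. Take
$g\in\cB([0,1))$ that coincides on $D$ with the characteristic function of $A$.
By (\ref{Vj}) and (\ref{loc}), $\int_A\Phi\le\|g\|_*^2=\mes A$. Hence $\Phi\le1$.

Axioms (d) and (e) are clear. Axiom (c) holds for every function with
orthonormal shifts by \cite[Theorem~3.3]{KSS}.

Let $P_j$ be the orthogonal projection onto $V_j$, and let $f$ be a test
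function. For large $j$ the support of $\widehat f$ lies in $B_j(0)$, and
Parseval's identity on this disc gives
$\|P_jf\|^2=\int|\widehat f(\xi)|^2\Phi(p^j\xi)\,d\xi$. Under (a), axiom (b) means
that $\|P_jf\|\to\|f\|$ for all such $f$. Since $0\le\Phi\le1$, the last
assertion follows.
\end{proof}

The next lemma plays the role of the bound for the number of zeros of a
polynomial.

\begin{lemma}
\label{l-zeros}
Let $J$ be an interval of length $\ell$ and $0\ne g\in\cB(J)$. Then
$\mes\{\xi\in\bQ_p:g(\xi)=0\}\le\ell$.
\end{lemma}

\begin{proof}
Let $x$ be the midpoint of $J$ and $g=\sum c_te_t$. Set
$$
g_k=\sum_tc_t(t-x)^ke_t,\qquad
G(z,\xi)=\sum_{k=0}^\infty\frac{(2\pi iz)^k}{k!}g_k(\xi).
$$
Since $\|g_k\|_*\le(\ell/2)^k\|g\|_*$, the function $G(\cdot,\xi)$ is entire for
almost all $\xi$. For each fixed $z$ we have
$G(z,\cdot)=\sum_tc_te^{2\pi i(t-x)z}e_t$. Consequently,
\begin{equation}
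\label{type}
\|G(z,\cdot)\|_*\le e^{\pi\ell|\im z|}\|g\|_*,\qquad
|G(r,\xi)|=|g(\xi+r)|,\quad r\in\Lambda.
\end{equation}

Choose $\delta>0$ and a bounded set $A$ of positive measure on which
$|g|\ge\delta$. Let $Z$ be a bounded measurable set on which $g=0$. Denote by
$n(\xi,s)$ the number of $r\in\Lambda$ such that $|r|\le s$ and $\xi+r\in Z$. For
almost all $\xi\in A$ these $r$ are zeros of $G(\cdot,\xi)$, and Jensen's formula
gives
$$
\int_0^Rn(\xi,s)\frac{ds}s\le
\frac1{2\pi}\int_0^{2\pi}\log|G(Re^{i\theta},\xi)|\,d\theta-\log\delta .
$$
Average this inequality over $\xi\in A$. By the concavity of the logarithm,
(\ref{loc}) and (\ref{type}), the average of $\log|G(z,\xi)|$ is at most
$\pi\ell|\im z|+O(1)$. Thus
\begin{equation}
\label{jensen}
\int_0^R\sum_{r\in\Lambda,\,|r|\le s}u(r)\,\frac{ds}s\le2\ell R+O(1),
\qquad u(y)=\frac{\mes\big(A\cap(Z-y)\big)}{\mes A}.
\end{equation}

The function $u$ is continuous and compactly supported on $\bQ_p$, and
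$\int u=\mes Z$. The points of $\Lambda$ in a disc of radius $p^\gamma$ form a
real arithmetic progression with step $p^{-\gamma}$. Approximating $u$ uniformly
by step functions on a disc containing its support, we see that the sum in
(\ref{jensen}) equals $(2\mes Z+o(1))s$ as $s\to\infty$. Letting $R\to\infty$, we
obtain $\mes Z\le\ell$.
\end{proof}

\section{Description of scaling functions}
\label{s3}

We first show that axiom (a) restricts either the set $E$ or the frequencies of
the mask. The idea of shifting the top frequency of the mask beyond the
permitted range is taken from~\cite{AES}.

\begin{lemma}
\label{l-window}
Let $\phi$ have orthonormal shifts, $\mes E>1$, and $j\in\{0,1\}$. If
$f(\cdot-a)\in V_j$ for all $a\in I_p$, then $\widehat f=g\,\wphi(p^j\cdot)$ with
$g\in\cB([0,p^j-1])$.
\end{lemma}

\begin{proof}
By (\ref{Vj}), $e_a\widehat f=g_a\wphi(p^j\cdot)$ with $g_a\in\cB([0,p^j))$ for
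every $a\in I_p$. Let $g=g_0=\sum c_te_t$, and suppose that
$\beta=\sup\{t:c_t\ne0\}>p^j-1$. Since $I_p$ is dense in $[0,1)$, there is
$a\in I_p$ such that
$$
p^j<\beta+a<p^j\mes E .
$$
The function $e_ag-g_a$ belongs to $\cB([0,\beta+a])$. It is nonzero, because it
has a nonzero coefficient with index greater than $p^j$. But it vanishes on the
set $p^{-j}E$, whose measure $p^j\mes E$ exceeds $\beta+a$. This contradicts
Lemma~\ref{l-zeros}.
\end{proof}

\begin{proposition}
\label{p-finite}
If $\phi$ has orthonormal shifts, $V_0\subset V_1$ and $\mes E<\infty$, then
$|\wphi|=\Omega$.
\end{proposition}

\begin{proof}
By (\ref{ref}), $E\subset p^{-1}E$, and the mask $m$ vanishes on
$p^{-1}E\setminus E$. This set has measure $(p-1)\mes E$. If $\mes E>1$, then
$m\in\cB([0,p-1])$ by Lemma~\ref{l-window}, which contradicts
Lemma~\ref{l-zeros}. So $\mes E\le1$. As $\Phi\le1$ and $\int\Phi=1$, we conclude
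that $\mes E=1$ and $\Phi=1$ on $E$.

Since $pE\subset E$, the set $E\cap\bZ_p$ has positive measure. Let $A$ be a
subset of it of positive measure, and let $g\in\cB([0,1))$ coincide on $\bZ_p$
with the characteristic function of $A$. Then
$\int_E|g|^2=\|g\|_*^2=\mes A$, so $g=0$ on $(E\cup\bZ_p)\setminus A$.
Lemma~\ref{l-zeros} gives $\mes(E\cup\bZ_p)\le1+\mes A$. Since $\mes A$ can be
arbitrarily small, $E=\bZ_p$.
\end{proof}

\begin{proposition}
\label{p-cont}
If $\phi$ has orthonormal shifts, $\Phi$ is continuous and $\Phi(0)=1$, then
$|\wphi|=\Omega$.
\end{proposition}

\begin{proof}
Let $r\in\Lambda\setminus\bZ$ and $g_j=p^{-j/2}\sum_{k=0}^{p^j-1}e_{k/p^j}$,
$j\ge0$. By (\ref{Vj}), $\int|g_j|^2\Phi=1$. The function $|g_j|^2$ equals $p^j$
on $B_{-j}(0)$. On the disjoint disc $B_{-j}(r)$ it equals
$$
p^{-j}\frac{\sin^2\pi r}{\sin^2(\pi r/p^j)}\ge p^j\frac{\sin^2\pi r}{(\pi r)^2}.
$$
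Integrating over these two discs and letting $j\to\infty$, we get
$\Phi(0)+\Phi(r)(\pi r)^{-2}\sin^2\pi r\le1$. Hence $\Phi$ vanishes on
$\Lambda\setminus\bZ$, which is dense in $\bQ_p\setminus\bZ_p$. It remains to
recall that $\Phi\le1$ and $\int\Phi=1$.
\end{proof}

\begin{theorem}
\label{t-haar}
For a scaling function $\phi$ of an MRA, with mask $m$, the following conditions
are equivalent:

{\rm(1)} the MRA is the Haar MRA;

{\rm(2)} $|\wphi|=\Omega$;

{\rm(3)} $\mes E<\infty$;

{\rm(4)} $|\wphi|$ coincides almost everywhere with a continuous function;

{\rm(5)} $|m|$ is constant on $\bZ_p$.

\noindent In particular, a scaling function which belongs to $L^1(\bQ_p)$ or is
band-limited generates the Haar MRA.
\end{theorem}

\begin{proof}
Clearly (1) implies (3), and (3) implies (2) by Proposition~\ref{p-finite}. If
(2) holds, then $\{e_a\wphi:a\in I_p\}$ is an orthonormal basis of $L^2(\bZ_p)$,
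which gives (1). Also, (2) implies (4) and (5).

By Proposition~\ref{p-basic}, $\int_{\bZ_p}\Phi(p^j\xi)\,d\xi\to1$. Under (4) this
means that $\Phi(0)=1$, and Proposition~\ref{p-cont} gives (2). Finally, let
$|m|^2=\kappa$ on $\bZ_p$. Then
$$
\int_{\bZ_p}\Phi=\kappa^j\int_{\bZ_p}\Phi(p^j\xi)\,d\xi=\kappa^j(1+o(1)),
\qquad j\to\infty .
$$
The left-hand side is positive, since $pE\subset E$. So $\kappa=1$ and
$\int_{\bZ_p}\Phi=1$. Thus $E\subset\bZ_p$, and (3) holds.
\end{proof}

\begin{definition}
A function $m=\sum c_te_t$ is an {\em admissible mask} if $m\in\cB([0,p-1])$ and
\begin{equation}
\label{adm}
\sum_tc_{t+s}\overline{c_t}=\frac{\delta_{s0}}p,\qquad s\in\Lambda,\ |s|<1.
\end{equation}
\end{definition}

If $m\in\cB([0,p-1])$, then $e_am\in\cB([0,p))$ for all $a\in I_p$, and
(\ref{adm}) says that $p(e_am,e_bm)_*=\delta_{ab}$ for $a,b\in I_p$.

\begin{lemma}
\label{l-cascade}
Let $m$ be an admissible mask. Then $|m|\le1$, and each of the functions
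$$
\Phi_j(\xi)=\Omega(p^j\xi)\prod_{i=0}^{j-1}|m(p^i\xi)|^2,\qquad j=0,1,\dots,
$$
satisfies {\rm(\ref{orth})} in place of $\Phi$.
\end{lemma}

\begin{proof}
Let $D$ be a disc of radius $1$, and let $g\in\cB([0,1))$ be a finite sum. By
(\ref{loc}) and (\ref{adm}),
$\int_D|gm|^2\le p\|gm\|_*^2=\|g\|_*^2=\int_D|g|^2$. Such $g$ are dense in
$L^2(D)$, so $|m|\le1$.

The function $\Phi_0=\Omega$ satisfies (\ref{orth}). Suppose that $\Phi_j$ does.
Since $\Phi_j$ is bounded and compactly supported, it follows that
$\int g\overline h\,\Phi_j(p\xi)\,d\xi=p(g,h)_*$ for all $g,h\in\cB([0,p))$.
Taking $g=e_am$, $h=e_bm$ with $a,b\in I_p$, we obtain (\ref{orth}) for
$\Phi_{j+1}=|m|^2\Phi_j(p\,\cdot)$.
\end{proof}

\begin{theorem}
\label{t-main}
A function $\phi\in L^2(\bQ_p)$ is a scaling function of an MRA if and only if
$|\wphi|=\Omega$ or the following three conditions hold:

{\rm(i)} $\wphi(\xi)=m(\xi)\wphi(p\xi)$ with an admissible mask $m$;

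{\rm(ii)} $|\wphi(p^j\xi)|\to1$ as $j\to+\infty$ for almost all $\xi$;

{\rm(iii)} $\|\phi\|=1$.
\end{theorem}

\begin{proof}
Let $\phi$ be a scaling function with $|\wphi|\ne\Omega$. Then $\mes E=\infty$ by
Theorem~\ref{t-haar}, and $m\in\cB([0,p-1])$ by Lemma~\ref{l-window}. Applying
(\ref{Vj}) with $j=1$ to the orthonormal functions $e_am\,\wphi(p\,\cdot)$,
$a\in I_p$, we get (\ref{adm}). Since $|m|\le1$, the sequence $\Phi(p^j\xi)$ is
nondecreasing, and (ii) follows from Proposition~\ref{p-basic}. Condition (iii)
is obvious.

Conversely, if $|\wphi|=\Omega$, then $\phi$ generates the Haar MRA. Let
(i)--(iii) hold, and let $\Phi=|\wphi|^2$. For $|\xi|_p\le p^j$ we have
$\Phi(\xi)=\Phi_j(\xi)\Phi(p^j\xi)$, so $\Phi_j\to\Phi$ almost everywhere. All
these functions are nonnegative and have integral $1$. By Scheff\'e's lemma,
$\Phi_j\to\Phi$ in $L^1(\bQ_p)$, and Lemma~\ref{l-cascade} shows that $\phi$ has
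orthonormal shifts. Since $e_am\in\cB([0,p))$ for $a\in I_p$, axiom (a) follows
from (\ref{Vj}). The other axioms follow from (ii) and
Proposition~\ref{p-basic}.
\end{proof}

The test functions with $|\wphi|=\Omega$ are the scaling functions found
in~\cite{KSS}. For $p=2$ conditions (i)--(iii) give nothing new.

\begin{theorem}
\label{t-two}
The Haar MRA is the only MRA in $L^2(\bQ_2)$.
\end{theorem}

\begin{proof}
A scaling function of any other MRA has an admissible mask
$m=\sum c_te_t\in\cB([0,1])$. Let $0\ne a\in I_2$. If $t,t'\in[0,1]$ and
$t-t'-a\in\bZ$, then $t-t'$ equals $a$ or $a-1$. Hence, by (\ref{adm}),
$$
\int_{\bZ_2}|m|^2\,\overline{e_a}\,d\xi
=\sum_tc_{t+a}\overline{c_t}+\sum_tc_{t+a-1}\overline{c_t}=0 .
$$
So $|m|$ is constant on $\bZ_2$, which contradicts Theorem~\ref{t-haar}.
\end{proof}

\section{Construction of non-Haar scaling functions}
\label{s4}

Throughout this section $p$ is odd. Condition (\ref{adm}) now leaves the
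frequencies $1\le|t|\le p-1$ of $|m|^2$ free, and we use them to perturb the Haar
mask.

It is convenient to work on the compact group dual to $\Lambda$, the solenoid
$$
\bS=(\bR\times\bQ_p)/\{(r,-r):r\in\Lambda\}.
$$
Its Haar measure is $du\,d\xi$ on the fundamental domain $[0,1)\times\bZ_p$, and
its characters are $\bfe_t(u,\xi)=e^{2\pi itu}e_t(\xi)$, $t\in\Lambda$. Functions
on $\bS$ are regarded as periodic functions on $\bR\times\bQ_p$. The
{\em spectrum} of such a function is the set of those $t$ for which its Fourier
coefficient is nonzero. Consider the closed convex cone
$$
S=\{\rho e^{i\theta}:\rho\ge0,\ |\theta|\le\pi/8\}.
$$

\begin{lemma}
\label{l-f}
There is a function $f$ on $\bS$ with spectrum in $[0,1)$ such that, for almost
all $\xi$, the function $f(\cdot,\xi)$ is continuous, takes values in
$S\setminus\{0\}$, and is bounded by $1$ in modulus. Moreover, for some constant
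$C$,
\begin{equation}
\label{small}
|f(0,\xi)|\le Cp^{-k/8}\quad\text{for almost all }\xi\in p^k\bZ_p,\quad k\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $z_k=\bfe_{p^{-k}}$. Using the principal branch, set
$$
G=\sum_{k=1}^\infty p^{-k/8}(1-z_k)^{-1/4},\qquad h=\frac1{1+G}.
$$
Each $z_k$ is uniformly distributed on the unit circle, so the series converges
absolutely almost everywhere. Its terms lie in $S$. Therefore
$h\in S\setminus\{0\}$ and $|h|\le1$.

For $0<\rho<1$, the function
$\big(1+\sum_{k\le K}p^{-k/8}(1-\rho z_k)^{-1/4}\big)^{-1}$ is a function of $z_K$
holomorphic near the closed unit disc, because $z_k=z_K^{p^{K-k}}$. So its
spectrum lies in $[0,\infty)$, and its modulus is at most $1$. Letting $\rho\to1$
and then $K\to\infty$, we see that the spectrum of $h$ lies in $[0,\infty)$.

If $\xi\in p^k\bZ_p$, then $z_k(u,\xi)=e^{2\pi iu/p^k}$. Keeping only the $k$th
term of $\re G$, we get
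\begin{equation}
\label{h}
|h(u,\xi)|\le\frac1{\re G}\le\frac{p^{k/8}|1-z_k|^{1/4}}{\cos(\pi/8)}
\le2p^{-k/8}|u|^{1/4}.
\end{equation}
Now put
$$
f(u,\xi)=\int_\bR\Big(\frac{\sin\pi v}{\pi v}\Big)^2h(u-v,\xi)\,dv .
$$
The kernel is a probability density, and this convolution multiplies the $t$th
Fourier coefficient by $\max(1-|t|,0)$. This gives all the assertions except
(\ref{small}). The latter follows from (\ref{h}), since the kernel has a finite
moment of order $1/4$.
\end{proof}

Let $z=\bfe_1$. For $\varepsilon>0$ define a real function on $\bS$ by
\begin{equation}
\label{w}
w=F(z)-\varepsilon\re\big(fA(z)\big),
\end{equation}
where
$$
F(z)=p^{-2}|1+z+\dots+z^{p-1}|^2,\qquad A(z)=z+z^2+\dots+z^{p-2}+z^{1-p}.
$$
The term $F(z)$ is the squared modulus of the Haar mask. Since $p\ge3$, the
spectrum of $fA(z)$ lies in $[1,p-1)\cup[1-p,2-p)\subset\{1\le|t|\le p-1\}$. Thus
the spectrum of $w$ lies in $[1-p,p-1]$, and
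\begin{equation}
\label{gap}
\int_\bS w\,\overline{\bfe_s}=\frac{\delta_{s0}}p,\qquad s\in\Lambda,\ |s|<1.
\end{equation}

\begin{lemma}
\label{l-pos}
There is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, we have
$w\ge F(z)/2$ and $w>0$ for almost all $\xi$ and all $u$.
\end{lemma}

\begin{proof}
The zeros of $F$ on the unit circle are the $p$th roots of unity $\omega\ne1$. At
such a point $A(\omega)=-1-\overline\omega+\omega=-1+2i\im\omega$. Hence, for
$\zeta\in S$,
$$
-\re\big(\zeta A(\omega)\big)\ge\re\zeta-2|\im\zeta|
\ge\Big(\cos\frac\pi8-2\sin\frac\pi8\Big)|\zeta|\ge\frac{|\zeta|}7 .
$$
So these zeros have an open neighborhood $U$ in the circle such that
$-\re(\zeta A(z))\ge|\zeta|/8$ for all $z\in U$, $\zeta\in S$. If $z\in U$, then
$w\ge F(z)+\varepsilon|f|/8$. Outside $U$ we have $F\ge c$ for some $c>0$, while
$|fA(z)|<p$. It suffices to take $\varepsilon_0=c/(2p)$.
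\end{proof}

The next step is an analog of the Fej\'er--Riesz theorem. Its proof is the
projection argument of H.~Helson and D.~Lowdenslager~\cite{HL}.

\begin{proposition}
\label{p-fact}
For $0<\varepsilon\le\varepsilon_0$ there is an admissible mask $m$ such that
$|m(\xi)|^2=w(0,\xi)$ for almost all $\xi\in\bQ_p$.
\end{proposition}

\begin{proof}
Let $H$ be the closed span of $\{\bfe_t:t>0\}$ in the space $L^2(\bS,w)$ with
weight $w$. Let $v$ be the element of least norm in $1+H$, and let
$d=\int|v|^2w$. For every trigonometric polynomial $q$ with spectrum in
$(0,\infty)$, Lemma~\ref{l-pos} gives
$$
\int_\bS|1+q|^2w\ge\frac1{2p^2}\int_\bS\big|(1+q)(1+z+\dots+z^{p-1})\big|^2
\ge\frac1{2p^2},
$$
because the constant term of the product is $1$. So $d>0$.

The function $v$ is orthogonal to $H$, and $\bfe_tv\in H$ for $t>0$. Hence all
Fourier coefficients of the real function $|v|^2w$ with $t\ne0$ vanish, that is,
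$|v|^2w=d$. Put $M=d^{-1/2}\,\overline v\,w$. Then $|M|^2=w$, and the Fourier
coefficients of $M$ are
$$
c_t=d^{-1/2}\int_\bS\overline{v\,\bfe_t}\;w .
$$
If $t<0$, then $c_t=0$ because $\bfe_{-t}\in H$. If $t>p-1$, then
$\int\overline{(1+q)\bfe_t}\,w=0$ for every $q$ as above, since the spectrum of $w$
lies in $[1-p,p-1]$. Passing to the limit, we again get $c_t=0$.

Set $m=\sum c_te_t\in\cB([0,p-1])$. The equality $|M|^2=w$ and (\ref{gap}) give
(\ref{adm}). Finally, $m_u=\sum c_te^{2\pi itu}e_t$ depends continuously on
$u\in\bR$ in $L^2_{\rm loc}(\bQ_p)$, and $m_u=M(u,\cdot)$ for almost all $u$. So
$|m_u|^2=w(u,\cdot)$ for almost all $u$. Both sides are continuous in $u$ with
values in $L^1_{\rm loc}(\bQ_p)$, and therefore they are equal at $u=0$.
\end{proof}

\begin{theorem}
\label{t-odd}
For every odd prime $p$ there is a continuum of distinct MRAs in $L^2(\bQ_p)$
whose scaling functions satisfy $\wphi\ne0$ almost everywhere. None of them is
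the Haar MRA.
\end{theorem}

\begin{proof}
Fix $0<\varepsilon\le\varepsilon_0$, and take $m$ from Proposition~\ref{p-fact}. By
Lemma~\ref{l-pos}, $m\ne0$ almost everywhere. For $\xi\in\bZ_p$ we have
$z(0,\xi)=1$, whence
\begin{equation}
\label{mZp}
\tfrac12\le|m(\xi)|^2=1-\varepsilon(p-1)\re f(0,\xi)<1 .
\end{equation}
By (\ref{small}), $1-|m|^2=O(p^{-k/8})$ on $p^k\bZ_p$, uniformly. Therefore the
product
$$
\Phi(\xi)=\prod_{i=0}^\infty|m(p^i\xi)|^2
$$
converges and is positive almost everywhere. Moreover, $\Phi(p^j\xi)\to1$ almost
everywhere, and $\Phi\ge c_0$ on $\bZ_p$ for some $c_0>0$.

To compute $\int\Phi$ we use the dominated convergence argument familiar from
A.~Cohen's criterion~\cite{C}. The functions $\Phi_j$ of Lemma~\ref{l-cascade}
have integral $1$ and converge to $\Phi$ almost everywhere. By Fatou's lemma,
$\Phi$ is integrable. On $B_j(0)$, outside which $\Phi_j$ vanishes, we have
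$\Phi_j=\Phi/\Phi(p^j\cdot)\le\Phi/c_0$. Hence $\int\Phi=1$.

Set $\wphi=\sqrt\Phi$ on the sphere $|\xi|_p=1$, and extend $\wphi$ to the other
spheres, in both directions, by equation (\ref{ref}). This is possible because
$m\ne0$ almost everywhere, and it gives $|\wphi|^2=\Phi$. So $\phi$ satisfies
conditions (i)--(iii) of Theorem~\ref{t-main} and generates an MRA. Since
$\mes E=\infty$, this is not the Haar MRA.

Suppose that two values of $\varepsilon$ lead to the same MRA. By
Lemma~\ref{l-window} with $j=0$, the two scaling functions are proportional. Then
their masks coincide, and by (\ref{mZp}) so do the values of $\varepsilon$.
\end{proof}

\section{Compactly supported refinable functions}
\label{s5}

We turn to the conjecture of~\cite{KSS}. Here $\phi$ is not assumed to generate
an MRA, so Lemma~\ref{l-window} is not available. We use the tree of roots of
unity, as in \cite{AES} and \cite{LV}, together with the Galois automorphism that
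squares roots of unity of odd order. The latter is a standard device in the study
of cyclotomic points~\cite{BS}.

\begin{theorem}
\label{t-conj}
Let $\phi\in L^2(\bQ_p)$ be a compactly supported refinable function with
orthonormal shifts. Then $\phi$ is a test function. If $p$ is odd, then
$|\wphi|=\Omega$. If $p=2$, the same is true provided that $V_0\subset V_1$ or
$|\wphi(0)|=1$.
\end{theorem}

\begin{proof}
Let $\phi$ be supported in $B_N(0)$, $N\ge0$, and put $n=p^N$. If
$|a|_p>p^{N+1}$, then the supports of $\phi$ and $\phi(p^{-1}\cdot-a)$ are
disjoint. Hence $m(\xi)=M(\chi_p(\xi/n))$, where $M$ is a polynomial of degree less
than $pn$. The function $\wphi$ is constant on the cosets of $n\bZ_p$, and the map
$\xi\mapsto\sigma=\chi_p(\xi/n)$ identifies these cosets with the roots of unity of
$p$-power order. Set $\mu(\sigma)=\Phi(\xi)/n$. Then (\ref{ref}) and (\ref{orth})
give
\begin{equation}
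\label{mu}
\mu(\sigma)=|M(\sigma)|^2\mu(\sigma^p),\qquad
\sum_\sigma\mu(\sigma)\sigma^k=\delta_{k0},\quad k\in\bZ,\ |k|<n.
\end{equation}
Let $\Sigma=\{\sigma:\mu(\sigma)>0\}$. This set is invariant under
$\sigma\mapsto\sigma^p$. In particular, $1\in\Sigma$ and $|M(1)|=1$.

Suppose that $\Sigma$ is infinite. Then it contains a point
$\sigma=e^{2\pi i\theta}\ne1$ whose order exceeds the orders of all roots of unity
at which $M$ vanishes. The points $\sigma_j=e^{2\pi i\theta/p^j}$, $j\ge1$, have
increasing orders. So they are distinct and $M(\sigma_j)\ne0$. Also,
$|M(\sigma_j)|=1+O(p^{-j})$. Therefore
$\mu(\sigma_j)=\mu(\sigma)\prod_{i=1}^j|M(\sigma_i)|^2$ tends to a positive limit,
which contradicts $\sum\mu=1$. Thus $\Sigma$ is finite, and $\phi$ is a test
function. The assertions for $p=2$ now follow from Propositions~\ref{p-finite}
and~\ref{p-cont}.

Let $p$ be odd and $L=\#\Sigma$. By (\ref{mu}), the functions
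$1,\sigma,\dots,\sigma^{n-1}$ are orthonormal in $L^2(\mu)$, so $L\ge n$. The
polynomial $M$ vanishes at the $(p-1)L$ points $\sigma\notin\Sigma$ with
$\sigma^p\in\Sigma$, so $(p-1)L<pn$. For $d=L-n$ this yields
\begin{equation}
\label{2d}
0\le2d<n .
\end{equation}
Define polynomials $Q$ and $g$ by
$$
Q(z)=\prod_{\sigma\in\Sigma}(1-\sigma z),\qquad
\sum_{\sigma\in\Sigma}\frac{\mu(\sigma)}{1-\sigma z}=\frac{g(z)}{Q(z)} .
$$
By (\ref{mu}), the last function is $1+O(z^n)$ at the origin and $O(z^{-n})$ at
infinity. Hence
\begin{equation}
\label{gQ}
\deg g\le d,\qquad g\equiv Q\pmod{z^n}.
\end{equation}
At the points of the closed unit disc where $Q\ne0$ we have $\re(g/Q)\ge1/2$. At
the zeros of $Q$ we have $g\ne0$, since all $\mu(\sigma)$, $\sigma\in\Sigma$, are
nonzero. So $g$ has no zeros in the closed disc, and
$g(z)=\prod_{i=1}^d(1-\beta_iz)$ with $|\beta_i|<1$.

By (\ref{2d}) and (\ref{gQ}), the coefficients of $g$ lie in the cyclotomic field
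$\bQ(\Sigma)$. Since $p$ is odd, this field has an automorphism $\tau$ with
$\tau(\sigma)=\sigma^2$ for all $\sigma\in\Sigma$. Let $\tau$ act on the
coefficients of polynomials. Then $Q^\tau(z^2)=Q(z)Q(-z)$, and (\ref{gQ}) gives
$g^\tau(z^2)\equiv g(z)g(-z)\pmod{z^n}$. Both sides have degree at most $2d<n$, so
$$
g^\tau(z^2)=g(z)g(-z).
$$
Applying powers of $\tau$ to this identity, we find by induction that
$g^{\tau^k}(z)=\prod_i(1-\beta_i^{2^k}z)$. Take $k\ge1$ such that $\tau^k$ is the
identity. Then the numbers $\beta_i^{2^k}$ are a permutation of the numbers
$\beta_i$. As $|\beta_i|<1$, they are all zero, and $g=1$.

Thus the coefficients $q_k$ of $Q$ vanish for $0<k<n$. The zeros of $Q$ lie on the
unit circle, so $|q_k|=|q_{L-k}|$. Since $L<2n$, it follows that $q_k=0$ for
$0<k<L$. Together with $Q(1)=0$ this gives $Q=1-z^L$. Hence $\Sigma$ is the group
of $L$th roots of unity, and $L$ is a power of $p$. By (\ref{2d}), $L=n$. This
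means that $E=\bZ_p$, and so $|\wphi|=\Omega$.
\end{proof}

For $p=2$ we do not know whether the additional hypothesis can be dropped. In
that case the count of zeros gives only $d<n$ instead of (\ref{2d}), and the
automorphism $\tau$ does not exist.

\section{Wavelet bases}
\label{s6}

Given an MRA, let $W_0=V_1\ominus V_0$. Functions $\psi^{(\nu)}$, finite or
countable in number, are called {\em wavelet functions} of this MRA if the system
\begin{equation}
\label{sys}
\{\psi^{(\nu)}(\cdot-a):\ a\in I_p,\ \nu=1,2,\dots\}
\end{equation}
is an orthonormal basis of $W_0$. The normalized dilations of (\ref{sys}) then
form an orthonormal basis of $L^2(\bQ_p)$, an {\em MRA-based wavelet basis}. The
Haar MRA has the wavelet functions $\chi_p(\nu x/p)\Omega(x)$,
$\nu=1,\dots,p-1$, of~\cite{Koz}. On the real line every MRA has a wavelet
function. In $L^2(\bQ_p)$ this fails for all the MRAs of Section~\ref{s4}.

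\begin{theorem}
\label{t-wav}
An MRA in $L^2(\bQ_p)$ has wavelet functions if and only if it is the Haar MRA.
For any other MRA, no system {\rm(\ref{sys})} contained in $W_0$ is even a Parseval
frame of $W_0$.
\end{theorem}

\begin{proof}
Let $\phi$ generate a non-Haar MRA, so that $\mes E=\infty$. Suppose that
(\ref{sys}) lies in $W_0$ and is a Parseval frame of it. Put $\psi^{(0)}=\phi$.
Then the functions $\psi^{(\nu)}(\cdot-a)$, $a\in I_p$, $\nu\ge0$, form a Parseval
frame of $V_1$. By Lemma~\ref{l-window},
$$
\widehat{\psi^{(\nu)}}=m_\nu\,\wphi(p\,\cdot),\qquad
m_\nu=\sum_tc^{(\nu)}_te_t\in\cB([0,p-1]).
$$
For $x\in\Lambda\cap[0,p)$, the function $p^{-1/2}e_x\wphi(p\,\cdot)$ is a unit
vector of $\widehat V_1$. Since $e_am_\nu\in\cB([0,p))$, formula (\ref{Vj}) shows
that the inner product of $e_am_\nu\wphi(p\,\cdot)$ with this vector is
$p^{1/2}c^{(\nu)}_{x-a}$. Hence the Parseval identity reads
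$$
\sum_{t\in\Lambda\cap(x-1,x]}\lambda(t)=1,\qquad\text{where}\quad
\lambda(t)=p\sum_{\nu\ge0}|c_t^{(\nu)}|^2 .
$$
Here $\lambda(t)=0$ for $t<0$. Taking $x=0$, we get $\lambda(0)=1$. Taking
$0<x<1$, we then see that $\lambda$ vanishes on $(0,1)$. Next, $x=1$ gives
$\lambda(1)=1$, and so on. Thus $\lambda$ is supported on the integers. So the
mask $m_0$ of $\phi$ is a linear combination of $e_0,\dots,e_{p-1}$, and is
constant on $\bZ_p$. This contradicts Theorem~\ref{t-haar}.
\end{proof}

\begin{corollary}
For every prime $p$, each MRA-based orthonormal wavelet basis of $L^2(\bQ_p)$ comes
from the Haar MRA. In particular, it consists of band-limited functions.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AES}
S.~Albeverio, S.~Evdokimov, M.~Skopina,
\textit{$p$-Adic multiresolution analysis and wavelet frames},
J. Fourier Anal. Appl. \textbf{16} (2010), 693--714;
arXiv:0802.1079, arXiv:0810.1147.

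\bibitem{BS}
F.~Beukers, C.~J.~Smyth,
\textit{Cyclotomic points on curves},
in: Number Theory for the Millennium~I, A~K~Peters, Natick, 2002, 67--85.

\bibitem{C}
A.~Cohen,
\textit{Ondelettes, analyses multir\'esolutions et filtres miroirs en quadrature},
Ann. Inst. H.~Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 439--459.

\bibitem{E}
S.~Evdokimov,
\textit{On non-compactly supported $p$-adic wavelets},
J. Math. Anal. Appl. \textbf{443} (2016), 1260--1266.

\bibitem{ES}
S.~Evdokimov, M.~Skopina,
\textit{On orthogonal $p$-adic wavelet bases},
J. Math. Anal. Appl. \textbf{424} (2015), 952--965; arXiv:1312.7009.

\bibitem{HL}
H.~Helson, D.~Lowdenslager,
\textit{Prediction theory and Fourier series in several variables},
Acta Math. \textbf{99} (1958), 165--202.

\bibitem{KSS}
A.~Yu.~Khrennikov, V.~M.~Shelkovich, M.~Skopina,
\textit{$p$-Adic refinable functions and MRA-based wavelets},
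J. Approx. Theory \textbf{161} (2009), 226--238; arXiv:0711.2820
(theorem numbers refer to the arXiv version).

\bibitem{Koz}
S.~V.~Kozyrev,
\textit{Wavelet analysis as a $p$-adic spectral analysis},
Izv. Ross. Akad. Nauk Ser. Mat. \textbf{66} (2002), no.~2, 149--158.

\bibitem{L}
S.~F.~Lukomskii,
\textit{Step refinable functions and orthogonal MRA on $p$-adic Vilenkin groups},
arXiv:1211.2633.

\bibitem{LV}
S.~F.~Lukomskii, A.~M.~Vodolazov,
\textit{$p$-Adic tight wavelet frames},
arXiv:2203.06352.

\bibitem{MM}
B.~Matei, Y.~Meyer,
\textit{Simple quasicrystals are sets of stable sampling},
Complex Var. Elliptic Equ. \textbf{55} (2010), 947--964.

\bibitem{SS}
V.~M.~Shelkovich, M.~Skopina,
\textit{$p$-Adic Haar multiresolution analysis and pseudo-differential operators},
J. Fourier Anal. Appl. \textbf{15} (2009), 366--393; arXiv:0705.2294.

\bibitem{VVZ}
V.~S.~Vladimirov, I.~V.~Volovich, E.~I.~Zelenov,
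\textit{$p$-Adic Analysis and Mathematical Physics},
World Scientific, Singapore, 1994.

\end{thebibliography}

\end{document}
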